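\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\begin{center}
{\bf Kerov's Central Limit Theorem for Arbitrary Weights on Transpositions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: Kerov's central limit theorem says that the spectrum of the
sum of all transpositions in $S_n$ is asymptotically normal. We prove a
Berry-Esseen bound for every real linear combination of transpositions. For
equal weights it gives the optimal rate $1/n$, and for the edges of any
regular graph it gives the rate $n^{-1/2}$. We also characterize the sets of
transpositions whose spectrum is asymptotically normal. As the summands do not
commute, Stein's method is carried out in the group algebra, with resolvents
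as test functions.

\begin{center}
2020 Mathematics Subject Classification: 60F05 (primary), 05E10, 60B15 (secondary)
\end{center}

\begin{center}
Key words and phrases: Plancherel measure, Stein's method, character ratio,
Cayley graph.
\end{center}

\section{Introduction}

Stein's method \cite{St} turns an exchangeable pair of random variables into
an error term for a central limit theorem. Fulman \cite{F1} brought it to the
Plancherel measure of $S_n$, which gives a partition $\lambda$ of $n$ the
probability $\dim(\lambda)^2/n!$. The statistic he studied is the character
ratio $\chi^\lambda(12)/\dim(\lambda)$, whose asymptotic normality is a
theorem of Kerov \cite{K} (see also \cite{H}, \cite{IO}). Let $\Phi$ be the
standard normal distribution function.

\begin{theorem}[\cite{F1}] \label{old}
If $n\ge2$ and $\lambda$ has the Plancherel distribution, then
\[ \sup_{x_0}\Big|P\Big(\frac{n-1}{\sqrt2}\frac{\chi^\lambda(12)}{\dim(\lambda)}
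\le x_0\Big)-\Phi(x_0)\Big|\le 40.1\,n^{-1/4}. \]
\end{theorem}

The exponent $1/4$ was raised to any number below $1/2$ in \cite{F2}, and to
$1/2$ by Shao and Su \cite{SS} and in \cite{F3}. The best published bound we
know of is $8.2\,n^{-1/2}$, due to Chen, Rai\v{c} and Th\`anh \cite{CRT}, who
normalize the ratio to have variance one.

The character ratios are the eigenvalues of the random transposition walk
\cite{DS}. Thus Theorem \ref{old} describes the spectrum of one walk, and all
of the proofs just cited use its invariance under conjugation. Our purpose is
to remove this hypothesis and at the same time to sharpen the rate. Take real
numbers $w_{uv}=w_{vu}$, with $w_{vv}=0$, and set
\[ H=\sum_{1\le u<v\le n}w_{uv}\,(uv),\qquad\text{where }\sum_{u<v}w_{uv}^2=1. \]
Choose $\lambda$ from Plancherel measure, and let $W$ be a uniformly chosen
eigenvalue of $H$ in the irreducible representation $\lambda$. Equivalently,
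$W$ is a uniformly chosen eigenvalue of $H$ in the regular representation.
Let $\bar w=\binom n2^{-1}\sum_{u<v}w_{uv}$, and define
\[ \Delta=\sup_{x_0}|P(W\le x_0)-\Phi(x_0)|,\quad
\sigma_v=\Big(\sum_{u}w_{uv}^2\Big)^{1/2},\quad
\delta_v=\Big(\sum_{u\ne v}(w_{uv}-\bar w)^2\Big)^{1/2}. \]
Our main result is the following.

\begin{theorem} \label{main}
There is an absolute constant $C$ such that for all $n\ge2$ and all weights,
\[ \Delta\le C\Big(\frac1n+\frac1n\sum_v\delta_v+\sum_v\delta_v^3\Big). \]
\end{theorem}

Two special cases indicate its scope. If the weights are equal and positive,
then every $\delta_v$ vanishes and
$W=\binom n2^{1/2}\chi^\lambda(12)/\dim(\lambda)$. Multiplying $W$ by
$\sqrt{1-1/n}$ changes $\Delta$ by $O(1/n)$, so Theorem \ref{old} holds with
error $O(1/n)$. For general weights the right side is $O(\sum_v\sigma_v^3)$.
When the transpositions in $H$ are disjoint, this is the classical
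Berry-Esseen theorem for weighted sums of random signs. We have not computed
$C$.

A graph on $\{1,\dots,n\}$ with $m\ge1$ edges defines weights, by giving each
edge the weight $m^{-1/2}$. Then $\sqrt m\,W$ is a random eigenvalue of the
corresponding Cayley graph of $S_n$.

\begin{cor} \label{graphs}
Let $d$ and $d'$ be the maximum degrees of a graph and of its complement. Then
\[ \Delta\le C\sqrt{\frac{1+\min(d,d')}{m}}, \]
with $C$ absolute. Along a sequence of graphs, $W$ tends in distribution to
the standard normal law if and only if $d/m\to0$.
\end{cor}

In particular $\Delta=O(n^{-1/2})$ for all regular graphs, uniformly in the
degree. The rate $1/n$ also holds for many graphs which are far from complete.

\begin{theorem} \label{joins}
Suppose that a graph contains every edge between a set $A$ and its complement,
where $n/3\le|A|\le2n/3$. The remaining edges are arbitrary. Then
$\Delta\le C/n$, with $C$ absolute.
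\end{theorem}

For a disjoint union of complete graphs, and for the complement of such a
union, $\sqrt m\,H$ is a signed sum of commuting elements with integer
eigenvalues. So $W$ takes no value in $(0,m^{-1/2})$, and
$\Delta\ge m^{-1/2}/10$. Hence the rate $1/n$ in Kerov's theorem and in
Theorem \ref{joins} is optimal. So is the order of the bound in Corollary
\ref{graphs} over all graphs with a given bound on $d$ or on $d'$.

We conjecture that $\Delta\le C(m^{-1/2}+d/m)$ for every graph. The results
above establish this when $d$ or $d'$ is bounded, and for the graphs of
Theorem \ref{joins}. We have not proved it in general. For a typical graph
with edge density $1/2$, for example, we obtain $n^{-1/2}$ rather than $1/n$.

Limit laws for particular non-central sums are known. Biane \cite{Bi} found
the semicircle law for the star graph, and Evans \cite{Ev} found Gaussian
limits for adjacent transpositions with Gaussian weights. The condition
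$d/m\to0$ occurs in the central limit theorem of Erd\H{o}s and Schr\"oder
\cite{ES} for quantum spin glasses with random couplings, and \cite{CB} gives
a Berry-Esseen bound for quantum lattice systems. We know of no earlier bound
on $\Delta$ for general weights.

Here is how the sections fit together. Section \ref{pair} constructs an
exchangeable pair in the group algebra. Section \ref{stein} uses it to prove
that $\Delta=O(\sum_v\sigma_v^3)$. To go below $n^{-1/2}$ we estimate the
characteristic function of $W$. Section \ref{cumulants} treats low
frequencies, and Section \ref{moved} supplies the tools for high frequencies.
Section \ref{proofs} deduces the results stated above. Throughout,
$a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$.

\section{The group algebra and an exchangeable pair} \label{pair}

We add a point $0$ and work in the group algebra of the permutations of
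$\{0,1,\dots,n\}$. The letters $u,v,x$ denote points of $\{1,\dots,n\}$. For
$F=\sum_gF(g)g$, put
\[ \tau(F)=F(\mathrm{id}),\qquad F^t=\sum_gF(g)g^{-1},\qquad
F^*=\overline{F^t},\qquad \|F\|_2^2=\tau(F^*F). \]
Then $\tau$ is the normalized trace of the regular representation, so
$Ef(W)=\tau(f(H))$. We have $|\tau(FG)|\le\|F\|_2\|G\|_2$. Multiplication by
$F$, on either side, increases $\|\cdot\|_2$ by at most the operator norm of
$F$.

Say that $F$ \emph{avoids} a point if it is supported on permutations fixing
that point. A \emph{star} with center $v$ is an element
$Y=\sum_{x\ne v}c_x(xv)$ with real coefficients. For $x\neq v$ we write
$Y^{(x)}=\sum_{u\ne x,v}c_u(ux)$. This is a star with center $x$ which avoids
$v$.

\begin{lemma} \label{orth}
\begin{enumerate}
\item If $F,G,F_x,G_x$ all avoid $p\in\{0,\dots,n\}$, then
\[ \tau\Big[\Big(F+\sum_{x\ne p}(xp)F_x\Big)^*\Big(G+\sum_{x\ne p}(xp)G_x\Big)\Big]
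=\tau(F^*G)+\sum_{x\ne p}\tau(F_x^*G_x). \]
\item If $U,Y$ are stars with center $v$ and coefficients $b_x,c_x$, then
\[ UY=\sum_xb_xc_x+\sum_xc_x(xv)U^{(x)}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity and the transpositions $(xp)$ lie in distinct left cosets of the
stabilizer of $p$, which gives part 1. Part 2 follows from
$(uv)(xv)=(xv)(ux)$ for $u\neq x$.
\end{proof}

Now fix $v$ and write $F'=(0v)F(0v)$. Our exchangeable pair is $(H,H')$. It is
obtained by adding a point and moving the edges at $v$ to the new point, and
so is an analog of the pair in \cite{F1}, which adds a box to a partition and
then removes one. Put
\[ X=X_v=\sum_xw_{xv}(xv),\qquad D=H'-H=X'-X. \]
For $z=\xi+iy$ with $y>0$, let $R=(z-H)^{-1}$. Then $R$ avoids $0$ and $R'$
avoids $v$. Both have operator norm at most $1/y$, and
$R'-R=R'DR=RDR'$. Since $R^t=R$ and $D'=-D$, we have
\[ \|RF^t\|_2=\|FR\|_2,\qquad \|R'D\|_2=\|DR\|_2. \]
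Lemma \ref{orth} gives, for any star $Y$ with center $v$,
\begin{equation} \label{DR}
\|Y'R\|_2=\|Y\|_2\|R\|_2,\qquad \|DR\|_2^2=\sigma_v^2\|R\|_2^2+\|XR\|_2^2.
\end{equation}

\begin{lemma} \label{identities}
Let $Y=\sum_xc_x(xv)$ be a star with center $v$.
\begin{enumerate}
\item $\tau(YR)=\tau(Y'R'DR)$, and for $k\ge1$,
\[ |\tau(YR^k)|\le ky^{1-k}\|Y\|_2\|R\|_2\|DR\|_2. \]
\item $R'Y'-Y'R=R'M_YR$, where
\[ M_Y=H'Y'-Y'H=\sum_xc_xw_{xv}+\sum_{x\ne v}(0x)(A_x-c_xX) \]
and $A_x$ is the star with center $x$ given by
\[ A_x=c_xX^{(x)}+\sum_{u\ne x,v}w_{xu}(c_u-c_x)(xu). \]
\item $\|R'D-DR\|_2\le2\|R'X'-X'R\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation preserves $\tau$, and $\tau(Y'R^k)=0$. Hence
\[ \tau(YR^k)=\tau\big(Y'(R'^k-R^k)\big)
=\sum_{j=1}^k\tau\big((R^{k+1-j}Y')(R'^jD)\big), \]
and part 1 follows from \eqref{DR}.

The first identity of part 2 is checked by multiplying by $z-H'$ on the left
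and $z-H$ on the right. With $H_0=H-X$, we have
$M_Y=(H_0Y'-Y'H_0)+X'Y'-Y'X$. The relation $(xu)(0x)=(0u)(xu)$ shows that
\[ H_0Y'-Y'H_0=\sum_{x\ne v}(0x)\sum_{u\ne x,v}w_{xu}(c_u-c_x)(xu), \]
and Lemma \ref{orth} evaluates $X'Y'$.

For part 3, write $R'D-DR=(R'X'-X'R)+(XR-R'X)$. The isometry $F\mapsto(F')^t$
takes the second summand to the first.
\end{proof}

\section{Stein's method for arbitrary weights} \label{stein}

The goal of this section is the following bound.

\begin{theorem} \label{lyapunov}
For all weights, $\Delta\lesssim L$, where $L=\sum_v\sigma_v^3$.
\end{theorem}

We show that $\tau(R)$ nearly solves the differential equation of the normal
Stieltjes transform. Related uses of resolvents appear in \cite{GT} and
\cite{BC}. The errors are bounded in terms of the concentration of $W$ itself,
an idea reminiscent of Bolthausen's induction \cite{Bo}, \cite{F3}.

First we smooth the numbers $\sigma_v$. On the points with $\sigma_v>0$, the
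Markov kernel $\mathcal P(v,x)=w_{xv}^2/\sigma_v^2$ is reversible with respect
to the measure $\sigma_v^2$. Put $s=8\sum_{k\ge0}2^{-k}\mathcal P^k\sigma$,
and $s_v=0$ if $\sigma_v=0$. Then
\begin{equation} \label{scales}
s_v\ge8\sigma_v,\qquad \sum_xw_{xv}^2s_x\le2\sigma_v^2s_v,\qquad
\sum_v\sigma_v^2s_v=16L.
\end{equation}
Fix $\epsilon>0$, to be chosen later, and consider only $z$ with
$y\ge\epsilon$. Let
\[ K=\sup_z\,y\|R\|_2^2=\sup_z|\mathrm{Im}\,\tau(R)|\le1/\epsilon. \]
For a star $Y$ with center $v$ and coefficients $c_x$, define
\[ [Y]^2=\sum_xc_x^2\Big(1+\frac{s_x+s_v}y\Big). \]
By \eqref{scales}, $[X_v]^2\le\sigma_v^2(1+3s_v/y)$.

The operator norm of a star can be much larger than its norm $\|\cdot\|_2$.
The next lemma, which is the key step, shows that this does not matter.

\begin{lemma} \label{stars}
Every star satisfies $y\|YR\|_2^2\le3K[Y]^2$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the supremum of $y\|YR\|_2^2/[Y]^2$ over all nonzero stars and
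all $z$. It is at most $1/\epsilon$. Take a star with center $v$ and
$\|Y\|_2=1$. Put $\ell=s_v+\sum_xc_x^2s_x$, so that $[Y]^2=1+\ell/y$.

Suppose first that $y\ge\ell$. We have
$y\|YR\|_2^2=|\mathrm{Im}\,\tau(Y^2R)|$. Lemma \ref{orth} gives
$\tau(Y^2R')=\tau(R)$. Using $R=R'-RDR'$, we obtain
\[ y\|YR\|_2^2\le K+\|Y^2R'\|_2\|DR\|_2. \]
Each $Y^{(x)}$ avoids both $0$ and $v$, so
$\|Y^{(x)}R'\|_2=\|Y^{(x)}R\|_2$. Also
$\sum_xc_x^2[Y^{(x)}]^2\le1+2\ell/y\le3$. Hence Lemma \ref{orth} yields
\[ y\|Y^2R'\|_2^2=y\|R\|_2^2+\sum_xc_x^2\,y\|Y^{(x)}R\|_2^2\le K+3\Theta. \]
By \eqref{DR}, $y\|DR\|_2^2\le\sigma_v^2(K+4\Theta)$. Since $\sigma_v\le y/8$,
it follows that
\[ y\|YR\|_2^2\le K_1,\qquad\text{where } K_1=K+(K+4\Theta)/8. \]

For fixed $\xi$, the quantity $y^2\|YR\|_2^2$ increases with $y$, by the
spectral theorem. So for $y<\ell$, comparison with the point $\xi+i\ell$ gives
$y\|YR\|_2^2\le K_1\ell/y$. In both cases $y\|YR\|_2^2\le K_1[Y]^2$. Therefore
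$\Theta\le K_1$, which says that $\Theta\le9K/4$.
\end{proof}

\begin{cor} \label{first}
We have $\|DR\|_2^2\lesssim Ky^{-1}\sigma_v^2(1+s_v/y)$. Every star $Y$ with
center $v$ satisfies $|\tau(YR^3)|\lesssim K[Y]s_v^{1/2}y^{-5/2}$.
\end{cor}

\begin{proof}
The first bound follows from \eqref{DR} and Lemma \ref{stars}. If $s_v\le y$,
it combines with part 1 of Lemma \ref{identities} to give
$|\tau(YR^3)|\lesssim K\|Y\|_2\,s_vy^{-3}$. If $s_v>y$, use
$|\tau(YR^3)|\le y^{-1}\|YR\|_2\|R\|_2\lesssim K[Y]y^{-2}$.
\end{proof}

\begin{lemma} \label{comm}
Suppose that $s_v\le y$.
\begin{enumerate}
\item Let $Y$ be a star with center $v$ such that $s_x\le y$ whenever
$c_x\ne0$, and put $q(Y)=\sum_xc_x^2(s_x^2+s_v^2)$. Then
\[ \sum_x[A_x]^2\lesssim q(Y),\qquad \|M_YR\|_2^2\lesssim Kq(Y)/y. \]
\item $\|R'D-DR\|_2^2\lesssim K\sigma_v^2s_v/y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $(c_u-c_x)^2\le2c_u^2+2c_x^2$ and the symmetry in $x$ and $u$,
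\[ \sum_x[A_x]^2\le2\sum_xc_x^2[X^{(x)}]^2+8\sum_xc_x^2[X_x]^2. \]
When $c_x\ne0$, \eqref{scales} gives $[X^{(x)}]^2\le4\sigma_v^2$ and
$[X_x]^2\le4\sigma_x^2$. This proves the first bound. By Lemma \ref{orth},
\[ \|M_YR\|_2^2=\Big(\sum_xc_xw_{xv}\Big)^2\|R\|_2^2
+\sum_x\|(A_x-c_xX)R\|_2^2. \]
The second bound now follows from the Cauchy-Schwarz inequality and Lemma
\ref{stars}.

For part 2, write $X=U+V$, where $U$ contains the terms with $s_x\le y$. Then
$q(U)\le y\sum_xw_{xv}^2(s_x+s_v)\le3y\sigma_v^2s_v$. So by part 1,
\[ \|R'U'-U'R\|_2^2\le y^{-2}\|M_UR\|_2^2\lesssim K\sigma_v^2s_v/y^2. \]
For the other terms, $[V]^2\le3\sum_xw_{xv}^2s_x/y\le6\sigma_v^2s_v/y$. Hence
\[ \|R'V'-V'R\|_2^2\le\big(\|VR\|_2+\|V\|_2\|R\|_2\big)^2
\lesssim K\sigma_v^2s_v/y^2. \]
Part 3 of Lemma \ref{identities} completes the proof.
\end{proof}

Let $\psi(z)=\tau(R)$ and $r(z)=z\psi(z)-1+\frac{d\psi}{dz}=\tau(HR)-\tau(R^2)$.
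The Stieltjes transform $\psi_0$ of the standard normal law satisfies
$z\psi_0-1+\frac{d\psi_0}{dz}=0$, so $r$ is the error in Stein's identity.

\begin{prop} \label{error}
\[ |r(z)|\lesssim\frac Ky\sum_v\sigma_v^2
\min\Big\{\Big(\frac{s_v}y\Big)^{1/2},\Big(\frac{s_v}y\Big)^{3/2}\Big\}. \]
\end{prop}

\begin{proof}
Relabel the points so that $s_1\le\dots\le s_n$, and put
$Y_v=\sum_{x<v}w_{xv}(xv)$. Then $H=\sum_vY_v$ and $\sum_v\|Y_v\|_2^2=1$. Thus
$r=\sum_vr_v$, where
\[ r_v=\tau(Y_vR)-\|Y_v\|_2^2\,\tau(R^2). \]
If $y<s_v$, then $|\tau(R^2)|\le K/y$, part 1 of Lemma \ref{identities} and
Corollary \ref{first} give $|r_v|\lesssim K\sigma_v^2y^{-1}(s_v/y)^{1/2}$.

Suppose that $y\ge s_v$, and write $Y=Y_v$ and $M=M_Y$. Because of the
ordering, Lemma \ref{comm} applies to $Y$, and $q(Y)\le2\sigma_v^2s_v^2$.
Applying $F\mapsto F^t$ to part 2 of Lemma \ref{identities} gives
$Y'R'=RY'+RM^*R'$. Therefore
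\[ \tau(YR)=\tau(Y'R'DR)
=\tau(Y'DR^2)+\tau(M^*DR^3)+\tau\big(R^2M^*(R'D-DR)\big). \]
We evaluate the first two terms by Lemma \ref{orth}, with $p=0$. The first is
exactly $\|Y\|_2^2\,\tau(R^2)$. The second is
\[ \sum_xw_{xv}\tau(A_xR^3)-2\|Y\|_2^2\,\tau(XR^3). \]
By Corollary \ref{first}, the Cauchy-Schwarz inequality and Lemma \ref{comm},
its modulus is at most a constant times
\[ Ky^{-5/2}\Big\{\Big(\sum_xw_{xv}^2s_x\Big)^{1/2}q(Y)^{1/2}
+\sigma_v^3s_v^{1/2}\Big\}\lesssim K\sigma_v^2s_v^{3/2}y^{-5/2}. \]
The third term has modulus at most $y^{-1}\|MR\|_2\|R'D-DR\|_2$. By Lemma
\ref{comm} it obeys the same bound.
\end{proof}

We can now prove the theorem. The passage from Stieltjes transforms to
distribution functions is a form of Bai's smoothing argument \cite{Ba}.

\begin{proof}[Proof of Theorem \ref{lyapunov}]
The function $f=\psi-\psi_0$ satisfies $\frac d{dz}(e^{z^2/2}f)=e^{z^2/2}r$.
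On a vertical line, $|e^{z^2/2}|$ decreases to $0$ as $y$ increases.
Integrating along this line gives
\[ |f(\xi+iy)|\le\int_y^\infty|r(\xi+it)|\,dt. \]
Proposition \ref{error} and \eqref{scales} show that $|r(z)|\le C_1KL/y^2$ for
an absolute constant $C_1$. As $|\mathrm{Im}\,\psi_0|\le\sqrt{\pi/2}<2$, we
get $K\le2+C_1KL/\epsilon$. Choose $\epsilon=2C_1L$, so that $K\le4$. A second
use of Proposition \ref{error} gives
\begin{align*}
\int_\epsilon^\infty|f(\xi+iy)|\,dy&\le\int_\epsilon^\infty y\,|r(\xi+iy)|\,dy\\
&\lesssim\sum_v\sigma_v^2s_v\int_0^\infty\min(t^{-1/2},t^{-3/2})\,dt\lesssim L.
\end{align*}

Let $G_0(\xi)=P(W\le\xi)-\Phi(\xi)$, and let $G_y$ be its convolution with the
Cauchy density of scale $y$. Then
$\partial_yG_y(\xi)=-\pi^{-1}\mathrm{Re}\,f(\xi+iy)$, and $G_y(\xi)\to0$ as
$y\to\infty$. Hence $\sup|G_\epsilon|\lesssim L$.

The Cauchy law of scale $\epsilon$ gives mass $2/3$ to $[-h,h]$, where
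$h=\sqrt3\,\epsilon$. Since $\Phi$ has slope less than $1/2$, we have
$G_0\ge G_0(\xi)-h$ on $[\xi,\xi+2h]$. Thus
$G_\epsilon(\xi+h)\ge\frac23(G_0(\xi)-h)-\frac13\Delta$. Negative values of
$G_0$ are treated in the same way on $[\xi-2h,\xi]$. It follows that
$\Delta\le3\sup|G_\epsilon|+2h\lesssim L$.
\end{proof}

\section{Cumulants and spanning trees} \label{cumulants}

Let $\phi(t)=Ee^{itW}=\tau(e^{itH})$ and $\Lambda=\sum_v\sigma_v^4$. Note that
$\Lambda\le2$. This section shows that at low frequencies the error in the
normal approximation is of order $\Lambda$.

We regard transpositions as edges. It is classical that a transitive
factorization of the identity on $p$ points has at least $2p-2$ factors. We
need the following refinement.

\begin{lemma} \label{trees}
If $g_1\cdots g_r=\mathrm{id}$ for transpositions $g_i$, then the multigraph
with edges $g_1,\dots,g_r$ splits into two edge-disjoint subgraphs, each with
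the same connected components as the whole.
\end{lemma}

\begin{proof}
As a permutation matrix, $g_i=1-a_ia_i^t$, where $a_i$ is a difference of two
coordinate vectors. Two sets of edges have the same components exactly when
their vectors have the same span. Put $b_i=g_1\cdots g_{i-1}a_i$. Telescoping
gives $\sum_ib_ia_i^t=1-g_1\cdots g_r=0$.

Let $I$ be the set of $i$ for which $a_i$ is outside the span of
$a_1,\dots,a_{i-1}$. The $a_i$ with $i\in I$ span all of the $a_i$. Since
$b_i-a_i$ lies in the span of $a_1,\dots,a_{i-1}$, the $b_i$ with $i\in I$ are
linearly independent. So a vector orthogonal to every $a_i$ with $i\notin I$
is orthogonal to all of the $a_i$. Thus the complement of $I$ also spans.
\end{proof}

\begin{lemma} \label{kappa}
The cumulants $\kappa_r$ of $W$ vanish for odd $r$. Moreover $\kappa_2=1$, and
$|\kappa_r|\le r^{3r}\Lambda^{r/4}$ for $r\ge4$.
\end{lemma}

\begin{proof}
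An odd number of transpositions cannot multiply to the identity, and
$\tau(H^2)=1$. For $r\ge4$, the moment-cumulant formula gives
$\kappa_r=\sum w_{g_1}\cdots w_{g_r}k(g_1,\dots,g_r)$. The sum is over
sequences of transpositions, and
\[ k(g_1,\dots,g_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
\prod_{B\in\pi}\tau\Big(\prod_{i\in B}g_i\Big). \]
Here $\pi$ runs over set partitions of $\{1,\dots,r\}$, and products are taken
in increasing order. Clearly $|k|\le r^r$.

If the $g_i$ form a disconnected graph, then $B\mapsto\tau(\prod_{i\in B}g_i)$
factors across a splitting of $\{1,\dots,r\}$. In that case $k=0$, just as for
joint cumulants of independent variables. So if $k\ne0$, the graph is
connected, and for some $\pi$ every block multiplies to the identity. Applying
Lemma \ref{trees} to each block, we see that the graph has two edge-disjoint
spanning trees.

Let $p$ be its number of vertices, so that $2p-2\le r$. Up to relabeling the
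points there are at most $r^{2r}$ such sequences. It remains to show that, for
each of them, the sum of $|w_{g_1}\cdots w_{g_r}|$ over all relabelings is at
most $\Lambda^{r/4}$. We use $|w_{uv}|\le\sigma_v\le\Lambda^{1/4}$. For $p=2$
the sum is at most $\sum_{u,v}|w_{uv}|^r\le\Lambda^{r/4}$.

For $p\ge3$, bound each of the $r-2p+2$ weights outside the two trees by
$\Lambda^{1/4}$, and separate the trees by the Cauchy-Schwarz inequality. For a
single tree, the sum over labelings of the product of squared weights is at
most $\Lambda^{(p-3)/2}\Lambda$. Indeed, summing over a leaf costs at most
$\Lambda^{1/2}$, and a path on three vertices contributes at most $\Lambda$.
The exponents add up to $r/4$.
\end{proof}

\begin{prop} \label{low}
If $\Lambda$ is less than a suitable absolute constant, then for
$|t|\le\Lambda^{-1/40}/3$,
\[ |\phi(t)-e^{-t^2/2}|\lesssim\Lambda t^4e^{-t^2/4}. \]
\end{prop}

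\begin{proof}
Put $J=\lfloor\Lambda^{-1/20}\rfloor$ and
$p(z)=\sum_{r=4}^{2J}\kappa_rz^r/r!$. By Lemma \ref{kappa}, the $r$th term has
modulus at most $(er^2\Lambda^{1/4}|z|)^r$. For $|z|\le\sqrt J$ and $r\le2J$,
the quantity in parentheses is at most $4e\Lambda^{1/8}\le1/2$. Hence
$|p(z)|\lesssim\Lambda|z|^4$ on this disc, and in particular $|p(z)|\le1$.

Write $f(z)=e^{z^2/2+p(z)}=\sum_jf_jz^j$. Then $f_j=EW^j/j!$ for $j\le2J$, and
Cauchy's estimate gives $|f_j|\le e^{J/2+1}J^{-j/2}$ for all $j$. Our range
has $|t|\le\sqrt J/e$. So by Taylor's theorem,
\[ |\phi(t)-f(it)|\le f_{2J}t^{2J}+\sum_{j\ge2J}|f_j||t|^j
\le3e^{J/2+1}\Big(\frac{|t|}{\sqrt J}\Big)^{2J}\lesssim t^4e^{-J}. \]
Finally, $e^{-J}\lesssim\Lambda e^{-t^2/4}$ and
$|f(it)-e^{-t^2/2}|\lesssim\Lambda t^4e^{-t^2/2}$.
\end{proof}

\section{The number of moved points} \label{moved}

From now on we work in $S_n$. Let $T=\sum_{u<v}(uv)$ and $H_1=H-\bar wT$. Since
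$T$ is central, $e^{itH}=e^{it\bar wT}e^{itH_1}$. We shall bound $\phi(t)$ by
showing that these two unitary elements have almost disjoint supports. Let
$N(g)$ be the number of points moved by $g$.

The first lemma is a propagation estimate, in the spirit of Lieb and Robinson
\cite{LR}. Put $\eta=\sum_v\delta_v$ and $\rho^2=\sum_v\delta_v^2$.

\begin{lemma} \label{slow}
If $Q\ge2000\min(|t|\eta,\,t^2\rho^2)$, then
\[ \sum_{g:\,N(g)\ge Q}|e^{itH_1}(g)|^2\le4\cdot2^{-Q}. \]
\end{lemma}

\begin{proof}
Let $b_{uv}=w_{uv}-\bar w$ for $u\neq v$. Decompose left multiplication by
$H_1$ as $B_0+O$, where $O=B_1+B_2+B_1^*+B_2^*$ and $B_j$ raises $N$ by $j$.
Multiplication by $(uv)$ raises $N(g)$ only if $g$ fixes $u$ or $v$, and then
by the number of these two points which $g$ fixes. Thus
\[ B:=B_1+2B_2=\sum_v\Big(\sum_{u\ne v}b_{uv}(uv)\Big)\Pi_v, \]
where $\Pi_v$ projects onto the permutations fixing $v$. By Lemma \ref{orth}
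the $v$th summand has norm $\delta_v$, so $B$ has norm at most $\eta$. Also
\[ (BF)(g)=\sum_{v:\,g(v)\ne v}b_{v,g(v)}F\big((v\ g(v))\,g\big). \]
If $F$ is supported on $N\le k$, this is nonzero only when it has at most $k+2$
terms. The Cauchy-Schwarz inequality then gives
$\|BF\|_2\le\sqrt{k+2}\,\rho\|F\|_2$. Taking graded parts, we find that $O$ has
norm at most $4\min(\eta,\sqrt{k+2}\,\rho)$ on functions supported on $N\le k$.

Expand $e^{it(B_0+O)}$, applied to the identity, by iterating Duhamel's
formula. The operators $e^{isB_0}$ are unitary and preserve $N$. So the term
with $j$ factors $O$ is supported on $N\le2j$, and has norm at most
\[ \frac{\big(4|t|\min(\eta,\sqrt{2j}\,\rho)\big)^j}{j!}. \]
For $j\ge Q/2$ this is at most $2^{-j}$, since $j!\ge(j/e)^j$. Summing over
these $j$ proves the lemma.
\end{proof}

For real $\theta$, let $P_\theta$ be the probability measure on $S_n$ which
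gives $g$ the mass $|e^{i\theta T}(g)|^2$. It is invariant under conjugation.

\begin{lemma} \label{fast}
There is an absolute constant $c_0\in(0,1)$ such that, for all large $n$ and
$n^{-99/100}\le|\theta|\le1$,
\[ P_\theta\big(N<c_0\min(n^2\theta^2,n)\big)\le n^{-4}. \]
\end{lemma}

The proof uses the infinite wedge. We recall the necessary facts from Section 2
of Okounkov and Pandharipande \cite{OP}. Give the symmetric functions the inner
product in which the Schur functions $s_\lambda$ are orthonormal. Identify
$s_\lambda$ with the wedge of the basis vectors indexed by the half-integers
$\lambda_i-i+\frac12$, and let $E_{jk}$ be the normally ordered matrix units.
With $\varsigma(z)=e^{z/2}-e^{-z/2}$, put
\[ \mathcal E_r(z)=\sum_{k\in\mathbb Z+1/2}e^{z(k-r/2)}E_{k-r,k}
+\frac{\mathbf 1_{r=0}}{\varsigma(z)},\qquad
\mathcal T=\sum_k\frac{k^2}2E_{kk}, \]
and $\alpha_r=\mathcal E_r(0)$ for $r\ne0$. For $r>0$, the operator
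$\alpha_{-r}$ is multiplication by the power sum $p_r$, and $\alpha_r$ is its
adjoint. The eigenvalue of $\mathcal T$ on $s_\lambda$ is the scalar by which
$T$ acts in the representation $\lambda$. One has $[\alpha_1,\alpha_{-1}]=1$
and
\begin{equation} \label{wedge}
[\alpha_{\pm1},\mathcal E_r(z)]=\pm\varsigma(z)\mathcal E_{r\pm1}(z),\qquad
e^{-i\theta\mathcal T}\alpha_re^{i\theta\mathcal T}=\mathcal E_r(ir\theta).
\end{equation}
The second identity is immediate from the definitions. Below, $J_l$ denotes the
Bessel function.

\begin{proof}[Proof of Lemma \ref{fast}]
We may take $\theta>0$. Consider the unit vector
$\Psi=e^{-n/2}e^{i\theta\mathcal T}e^{\sqrt n\,p_1}$. The squared norms of its
components along the orthogonal basis $p_\mu$ define a random partition $\mu$.
Let $m_j$ be its number of parts equal to $j$. By the Frobenius character
formula, the degree $n$ part of $\Psi$ is
\[ \frac{e^{-n/2}n^{n/2}}{n!}\sum_{g\in S_n}e^{i\theta T}(g)\,p_{\mathrm{type}(g)}. \]
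Hence the event $|\mu|=n$ has probability $e^{-n}n^n/n!\ge1/(3\sqrt n)$. Given
this event, $\mu$ is distributed as the cycle type of a permutation chosen from
$P_\theta$.

Let $r\in\{1,-2\}$ and $\ell=4\sqrt n\sin(|r|\theta/2)$. We claim that there is
a number $a$, with $|a|=2\sqrt n\,|J_{|r|}(\ell)|/\ell$, such that for all
$k\ge1$,
\begin{equation} \label{claim}
\|(\alpha_r-a)^k\Psi\|\le\big(Ck\sqrt{1+\ell}\big)^k.
\end{equation}
Put $z=ir\theta$ and $\mathcal D=e^{\xi(\alpha_{-1}-\alpha_1)}$, where $\xi$ is
a real parameter. As a formal power series in $\xi$, the operator $\mathcal D$
is unitary and $\mathcal D1=e^{-\xi^2/2}e^{\xi p_1}$. By \eqref{wedge},
\[ \mathcal D^{-1}\mathcal E_r(z)\mathcal D=\sum_{l\in\mathbb Z}\beta_l\,
\mathcal E_{r+l}(z),\qquad\text{where }
\sum_l\beta_l\zeta^l=e^{\xi\varsigma(z)(\zeta+1/\zeta)}. \]
Write this operator as $a+\mathcal B$, with $a=\beta_{-r}/\varsigma(z)$. Then
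\[ \|(\mathcal E_r(z)-a)^ke^{-\xi^2/2}e^{\xi p_1}\|^2=\|\mathcal B^k1\|^2 \]
as power series in $\xi$. Both sides are entire. Indeed, the norm of
$\mathcal E_j(z)$ on a given degree grows at most polynomially in $|j|$ and the
degree, while the $\beta_l$ decay faster than exponentially, locally uniformly
in complex $\xi$. So we may set $\xi=\sqrt n$. Then $|\beta_l|=|J_l(\ell)|$,
the number $a$ has the stated modulus, and the left side of \eqref{claim}
equals $\|\mathcal B^k1\|$.

Now $\mathcal B=\sum b_{jj'}E_{jj'}$, where
$b_{jj'}=\beta_{j'-j-r}\,e^{z(j+j')/2}$. The matrix $b$ is unitary, being a
convolution with unimodular symbol between two diagonal unitary matrices. Using
$\sum J_l(\ell)^2=1$ and $\sum l^2J_l(\ell)^2=\ell^2/2$, we get
\[ h^2:=\sum_{jj'<0}|b_{jj'}|^2=\sum_l|r+l|\,J_l(\ell)^2\le2+\ell. \]
The $s_\lambda$ with $d$ diagonal boxes correspond to $d$ particles on the
positive half-integers and $d$ holes on the negative ones. They span a tensor
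product of two $d$th exterior powers. On this space, each of the two blocks of
$b$ with $jj'>0$ acts as a derivation of one factor, with norm at most $d$. The
other two blocks create or remove a particle-hole pair. In creating a pair,
each basis vector is reached in at most $(d+1)^2$ ways. So by the
Cauchy-Schwarz inequality and duality, these blocks have norm at most $(d+1)h$.
Thus $\|\mathcal B^k1\|\le k!\,(2+2h)^k$, which proves \eqref{claim}.

Take $k=\lceil\log^2n\rceil$. Suppose first that $\theta\le n^{-1/2}/2$, and
use $r=-2$. Then $\ell\le2$, so $J_2(\ell)\ge\ell^2/12$ and $|a|\ge n\theta/2$.
Let $\Pi$ project onto the $p_\mu$ with $m_2\le(n\theta)^2/32$. Since
$\alpha_{-2}$ raises $m_2$, we have $\Pi\alpha_{-2}=\Pi\alpha_{-2}\Pi$, and
this operator has norm at most $n\theta/4$. Therefore
\[ \|\Pi\Psi\|\le\Big(\frac4{n\theta}\Big)^k\|(\alpha_{-2}-a)^k\Psi\|
\le\Big(\frac{C'k}{n\theta}\Big)^k. \]
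As $N\ge2m_2$, this gives $P_\theta(N\le(n\theta)^2/16)\le n^{-4}$ for large
$n$.

If $n^{-1/2}/2\le\theta\le1$, use $r=1$. Then $1/2\le\ell\le2\sqrt n$. The
function $2J_1(\ell)/\ell$ is the characteristic function of a semicircle law,
so $|a|\le(1-4c)\sqrt n$ for an absolute constant $c>0$. By \eqref{claim} and
the binomial theorem, for large $n$,
\[ E\big[m_1(m_1-1)\cdots(m_1-k+1)\big]=\|\alpha_1^k\Psi\|^2
\le\big(|a|+C'kn^{1/4}\big)^{2k}\le\big((1-2c)^2n\big)^k. \]
By Markov's inequality, $m_1\ge(1-c)n$ has probability at most $(1-2c)^k$.
Hence $P_\theta(N\le cn)\le3\sqrt n\,(1-2c)^k\le n^{-4}$ for large $n$.
\end{proof}

\section{Proofs of the main results} \label{proofs}

We use Esseen's inequality (\cite{Fe}, Section XVI.3): for every $t_*>0$,
\begin{equation} \label{esseen}
\Delta\lesssim\int_0^{t_*}\frac{|\phi(t)-e^{-t^2/2}|}t\,dt+\frac1{t_*}.
\end{equation}
Since $\Delta\le1$, we may assume that $n$ is large in the proofs of both
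theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\omega=\sum_v\delta_v^3$. Since $|\bar w|\le\binom n2^{-1/2}$, we have
$|\sigma_v-\delta_v|\le\sqrt{2/n}$. Consequently
\[ L\lesssim n^{-1/2}+\omega,\qquad \Lambda\lesssim n^{-1}+\omega^{4/3}. \]
Let $\gamma=(c_0/2000)^{3/2}$. If $\omega\ge\gamma n^{-1/2}$, then Theorem
\ref{lyapunov} gives $\Delta\lesssim\omega$ and we are done.

Otherwise $\Lambda\lesssim n^{-2/3}$, so Proposition \ref{low} applies for
$0\le t\le n^{1/100}$. H\"older's inequality gives
$\rho^2\le n^{1/3}\omega^{2/3}\le c_0/2000$. From
$\binom n2\bar w^2=1-\rho^2/2$ we deduce that $1/n\le|\bar w|\le2/n$.

Set $t_*=c_0n/(2000(1+\eta))$, and let $n^{1/100}\le t\le t_*$. Put
$\theta=t\bar w$ and $Q=c_0\min(t^2,n)$. Lemma \ref{fast} gives
$P_\theta(N<Q)\le n^{-4}$. Lemma \ref{slow} also applies, because
$c_0t^2\ge2000t^2\rho^2$ and $c_0n\ge2000t\eta$. Now
\[ \phi(t)=\sum_ge^{i\theta T}(g^{-1})\,e^{itH_1}(g). \]
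Split this sum according to whether $N(g)<Q$. Both factors have unit norm
$\|\cdot\|_2$, so the Cauchy-Schwarz inequality gives
\[ |\phi(t)|\le n^{-2}+2^{1-Q/2}\lesssim n^{-2}. \]
By \eqref{esseen},
\[ \Delta\lesssim\Lambda+\frac{\log n}{n^2}+\frac{1+\eta}n
\lesssim\frac1n+\frac\eta n+\omega. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
Let $p=m/\binom n2$. Then
\[ m\delta_v^2=\deg(v)(1-p)^2+(n-1-\deg(v))p^2\le d+(n-1)p\le2d. \]
By symmetry the same quantity is at most $2d'$. Since $\sum_v\delta_v^2\le2$
and $1/n\le m^{-1/2}$, Theorem \ref{main} gives the stated bound. In
particular, $d/m\to0$ implies asymptotic normality.

Conversely, suppose that $W$ is asymptotically standard normal. The edges
involve at most $2m$ points, so $W$ has an atom of mass at least $1/(2m)!$, and
thus $m\to\infty$. By Lemma \ref{kappa} each moment of $W$ is bounded along the
sequence, so $\kappa_4\to0$.

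Let $P_2=\sum_v\binom{\deg(v)}2$, and let $P_3$ be the number of triangles. In
$mH^2$ the identity has coefficient $m$, and each product of two disjoint edges
has coefficient $2$. Each of the two $3$-cycles on a triple of points has
coefficient $1$ if the triple induces a path, and $3$ if it induces a triangle.
Hence
\[ m^2EW^4=m^2+4\Big(\binom m2-P_2\Big)+2(P_2-3P_3)+18P_3, \]
which simplifies to $m^2\kappa_4=12P_3-\sum_v\deg(v)^2$. Every graph has
$P_3\le m^{3/2}$, so $d/m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joins}]
Here $2n^2/9\le m\le n^2/2$ and $\Lambda\le9/n$, so Proposition \ref{low}
applies for $0\le t\le n^{1/100}$. Let $n^{1/100}\le t\le n/3$. Put
$\theta=t/\sqrt m$ and $Q=c_0\min(t^2,n)$. The element $H-m^{-1/2}T$ is
supported on permutations preserving $A$, and so is its exponential. As $T$ is
central, the Cauchy-Schwarz inequality gives
\[ |\phi(t)|^2\le P_\theta\big(g(A)=A\big). \]

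By conjugation invariance we may replace $A$ by a uniformly chosen set of the
same size. Such a set is obtained by including each point independently with
probability $p=|A|/n$, and then conditioning on an event of probability at
least $1/(n+1)$. Before conditioning, a cycle of length $j\ge2$ lies entirely
inside or entirely outside the set with probability
$p^j+(1-p)^j\le(5/9)^{j/2}$. Lemma \ref{fast} therefore gives
\[ |\phi(t)|^2\le n^{-4}+(n+1)(5/9)^{Q/2}\lesssim n^{-4}. \]
The theorem follows from \eqref{esseen} with $t_*=n/3$.
\end{proof}

\end{document}
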